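\documentclass[journal,twoside]{IEEEtran}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,mathtools,bbm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}
\usepackage[capitalize]{cleveref}
\allowdisplaybreaks

\def\G{{\mathbb{G}}}
\def\U{{\mathcal{U}}}
\def\F{{\mathbb{F}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\1{{\mathbf{1}}}
\def\I{{\mathbbm{1}}}
\newcommand{\cmp}{\mathrm{c}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\taumax}{\tau_{\max}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Reverse Percolation Bounds for\\ Doeblin Coefficients of Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
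\maketitle

\begin{abstract}
Doeblin coefficients and contraction coefficients bound the information that crosses a noisy network by the information that would cross it if every noisy component were an erasure channel. We prove that these bounds can be reversed for every linear system. Let a message be any linear function of a codeword of any binary linear code, and observe each coordinate through a channel with Bhattacharyya parameter $Z$. We show that the observation is at least as informative about the message, in both max-Doeblin coefficient and mutual information, as revealing each coordinate with probability $(1-Z)/(1+Z)$. This probability is at least one quarter of the contraction coefficient for Kullback-Leibler divergence. The codeword itself need not be decodable, and no distance, sparsity, or symmetry of the code is assumed. The key step is a decoder that first adds noise to its own observation, and whose error then has exactly the law of a ferromagnetic Gibbs measure on the code. The results extend to symmetric channels on finite abelian groups, and they have three consequences. First, the erasure bounds for linear Bayesian networks admit converses. Second, the information-percolation bound for binary synchronization is tight on every graph up to a factor of four in the edge parameter, and the Ising model on the Nishimori line dominates a pure ferromagnet. Third, a family of quantum stabilizer codes has a threshold for depolarizing noise if and only if it has a threshold for erasures.
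\end{abstract}

\section{Introduction}

Many impossibility results for noisy networks are proved by comparison with erasures. A channel $W$ is a degraded version of the erasure channel that passes its input with probability $1-\tau(W)$, where $\tau(W)$ is its \emph{Doeblin coefficient} \cite{Doeblin1937,MakurSingh2024}. It is also dominated, in the less noisy sense, by the erasure channel that passes its input with probability $\eta(W)$, the \emph{contraction coefficient} for Kullback-Leibler (KL) divergence \cite{PolyanskiyWu2017}. Both comparisons tensorize. Suppose $U\to X^n\to Y^n$ is a Markov chain whose second step consists of independent channels $W_1,\dots,W_n$, and put $\gamma=1-\tau$. Then
\begin{align}
\gamma(P_{Y^n|U}) &\le \E_{T\sim 1-\tau}\big[\gamma(P_{X_T|U})\big], \label{eq:known1}\\
I(U;Y^n) &\le \E_{T\sim\eta}\big[I(U;X_T)\big], \label{eq:known2}
\end{align}
where the random set $T$ contains each $i$ independently, with probability $1-\tau(W_i)$ in \eqref{eq:known1} and $\eta(W_i)$ in \eqref{eq:known2}. Inequality \eqref{eq:known1} is due to Makur and Singh \cite[Theorem 7]{MakurSingh2024}, and \eqref{eq:known2} is Samorodnitsky's strong data processing inequality (SDPI) \cite{Samorodnitsky2016}, \cite[Section 6.2]{PolyanskiyWu2017}. On graphs and Bayesian networks, the same comparisons give percolation bounds \cite{EvansSchulman1999,PolyanskiyWu2017,AbbeBoix2020,PolyanskiyWu2020}, \cite[Theorem 6]{MakurSingh2024}.

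These results say that noise destroys a message whenever erasures do. It is natural to ask how much they give away. If a message survives erasures, must it survive a comparable amount of noise whose locations are unknown? For arbitrary encoders the answer is no. We show that the answer is yes for all linear encoders, including randomized ones, and that the comparison is governed by the following coefficient.

\begin{definition}[Admissible Channels and Retention Coefficient]\label{def:theta}
Let $\G$ be a finite abelian group of order $q\ge2$. A channel $W$ with input alphabet $\G$ is \emph{admissible} if $q=2$, or if it is \emph{symmetric}, meaning that its output alphabet is $\G$ and $W(y|x)$ equals $a$ for $y=x$ and $b$ for $y\ne x$, where $a\ge b$. For such a channel, the \emph{Bhattacharyya parameter} $Z(W)\triangleq\sum_y\sqrt{W(y|x)W(y|x')}$ is the same for all $x\neq x'$. The \emph{retention coefficient} of $W$ is
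\begin{equation*}
\theta(W)\triangleq\frac{1-Z(W)}{1+(q-1)Z(W)}.
\end{equation*}
\end{definition}

Ordentlich and Polyanskiy \cite{OrdentlichPolyanskiy2022} proved that $1-Z\le\eta(W)\le1-Z^2$ for any channel, where $Z$ is the smallest Bhattacharyya coefficient between two of its rows. Hence every admissible channel satisfies
\begin{equation}\label{eq:thetaeta}
\frac{\eta(W)}{2q}\le\theta(W)\le\eta(W).
\end{equation}
One consequence of our main theorem is that if $X^n$ is uniform on a linear code and $U$ is a linear function of $X^n$, then
\begin{equation}\label{eq:headline}
I(U;Y^n)\ge\E_{T\sim\theta}\big[I(U;X_T)\big].
\end{equation}
Thus, for binary linear systems, \eqref{eq:known2} is reversed when $\eta$ is replaced by $\eta/4$. We obtain similar reversals for the Doeblin and max-Doeblin coefficients.

\subsection{Related Literature on Erasure Comparisons}

The closest earlier results concern decoding of the \emph{whole codeword}. H\k{a}z{\l}a, Samorodnitsky, and Sberlo \cite{HSS2021} used Samorodnitsky's norm inequalities \cite{Samorodnitsky2020} to prove the following. A sequence of binary linear codes with minimum distance $\omega(\log n)$ that is reliable at erasure probability $\epsilon$ is also reliable on every binary-input output-symmetric channel with $Z<2^{\epsilon}-1$. This was extended to all finite fields in \cite{AHO2025} and combined with distance information in \cite{KougangHazla2026}. Erez, Ordentlich, and Shamai \cite{EOS2024} bounded $I(X^n;Y^n)$ from below by a constant fraction of its value on an erasure channel.

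These results give no bound of the form \eqref{eq:headline}. In network reconstruction and in quantum coding, the codeword typically retains an entropy of order $n$ after the observation, and the question is whether a few particular bits are nevertheless determined. The information about those bits is a difference of two large entropies, and separate estimates of the two do not control it. We note that in the special case $U=X^n$, the asymptotic condition in \cite{HSS2021} is less restrictive than the condition $Z\le\epsilon/(2-\epsilon)$ that we obtain for general $U$.

For general $U$, earlier converses rely on special structure. Ar{\i}kan's recursion for Bhattacharyya parameters \cite{Arikan2009} covers systems built by series and parallel composition. Second moment estimates settle broadcasting on trees \cite{EKPS2000}, and path and multiscale arguments treat synchronization on grids \cite{AMMSS2018}. Peierls arguments apply when minimal cutsets can be counted, a condition studied in \cite{EST2024}. Similar counting arguments give thresholds for surface codes \cite{DKLP2002} and for sparse stabilizer codes of sufficiently large distance \cite{DKP2015}. An approximate relation between the erasure and bit-flip thresholds of topological codes is discussed in \cite{Aitchison2026} on heuristic and numerical grounds. To the best of our knowledge, no converse valid for all linear systems was known, with any constant.

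Our proof uses two classical ingredients. The square root of the likelihood appears in the cutoff rate and in Gallager's bound \cite{Gallager1965}. The passage from a ferromagnet to percolation is the random-cluster coupling and comparison inequality \cite{FK1972,EdwardsSokal1988,Grimmett2006,GrimmettJanson2009}, which we reprove for group codes. Identities for pairs of samples from a coset, similar in spirit to the one we use, appear for lattices in \cite{RegevSD2017}. The new step is that a receiver can \emph{simulate} the square-root tilt by adding independent noise (\cref{lem:tilt}). The tilted system is exactly solvable, and data processing transfers the solution to the original one.

\subsection{Main Contributions}
\begin{enumerate}
\item We construct, for every linear code, a decoder whose error is distributed exactly according to a ferromagnetic Gibbs measure on the code (\cref{thm:gibbs}). The support of this error is dominated by independent erasures.
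\item We prove a reverse SDPI for linear systems (\cref{thm:reverse}). It yields converses to \eqref{eq:known1} and \eqref{eq:known2}, and a two-sided bound for the max-Doeblin coefficient (\cref{cor:sandwich}). These bounds carry over to Bayesian networks with linear gates (\cref{cor:network}).
\item We show that the information-percolation bound for synchronization is tight on every graph up to a constant factor in the edge parameter, and we derive a correlation inequality for the Nishimori line (\cref{cor:sync}).
\item We prove that erasure thresholds and depolarizing thresholds are equivalent for all families of stabilizer codes (\cref{cor:quantum}).
\item We show that the Gibbs weights are optimal, that in the binary case the retention probability is optimal within a factor of two, and that linearity cannot be dropped (\cref{prop:optimal}).
\end{enumerate}

\subsection{Outline}
\Cref{sec:main} states and discusses all results. \Cref{sec:proofs} proves the two main theorems and \cref{cor:sandwich}. \Cref{sec:applications} proves the applications, and \cref{sec:conclusion} lists open problems. The examples showing optimality are given in the appendix.

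\subsection{Notation}
All alphabets are finite, logarithms are natural, and $[n]=\{1,\dots,n\}$. Channels are row stochastic matrices, so $WK$ denotes $W$ followed by $K$. For a channel $V$ with input alphabet $\U$, let
\begin{equation*}
\tau(V)\triangleq\sum_y\min_uV(y|u),\quad \taumax(V)\triangleq\sum_y\max_uV(y|u),
\end{equation*}
and $\gamma(V)\triangleq1-\tau(V)$. The best probability of guessing a uniform input from the output is $\taumax(V)/|\U|$. Degradation cannot decrease $\tau$ or increase $\taumax$ \cite[Theorems 1 and 3]{MakurSingh2024}. The \emph{cutoff rate} of $V$ under the uniform input is
\begin{equation*}
R_0(V)\triangleq-\log\sum_y\bigg(\frac1{|\U|}\sum_u\sqrt{V(y|u)}\bigg)^{2}.
\end{equation*}
For distributions $P$ and $Q$, let $Z(P,Q)\triangleq\sum_y\sqrt{P(y)Q(y)}$. For $s\in[0,1]^n$, the notation $T\sim s$ means that $T\subseteq[n]$ contains each $i$ independently with probability $s_i$, and $X_T=(X_i)_{i\in T}$. Finally, $\supp(c)=\{i:c_i\ne0\}$ for $c\in\G^n$.

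\section{Main Results and Discussion}\label{sec:main}

All of our results concern the following model.

\begin{definition}[Linear System]\label{def:system}
A \emph{linear system} consists of a subgroup $C$ of $\G^n$, a surjective homomorphism $\phi:C\to\U$ onto a group with $|\U|\ge2$, and admissible channels $W_1,\dots,W_n$. The codeword $X^n$ is uniform on $C$, the message is $U=\phi(X^n)$, and $Y^n$ is the output of $W^n\triangleq W_1\otimes\dots\otimes W_n$ on input $X^n$.
\end{definition}

Thus, $P_{X^n|U=u}$ is uniform on the coset $C_u\triangleq\phi^{-1}(u)$ of the kernel $C_0$. We write $z_i=Z(W_i)$, and we use $\theta$, $\eta$, and $1-\tau$ as subscripts for the vectors of the corresponding coefficients of $W_1,\dots,W_n$. For $c\in\G^n$ and $B\subseteq\G^n$, define
\begin{equation*}
z^c\triangleq\prod_{i\in\supp(c)}z_i,\qquad A(B)\triangleq\sum_{c\in B}z^c,
\end{equation*}
so that $A(B)$ is a weight enumerator. The \emph{Gibbs measure} of the system is
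\begin{equation}\label{eq:gibbs}
\mu(c)\triangleq\frac{z^c}{A(C)},\qquad c\in C.
\end{equation}

\subsection{Degradation to a Gibbs Channel}

Our first theorem complements the fact that every channel is a degraded erasure channel. On a linear code, $W^n$ can itself be degraded to an explicit additive noise channel.

\begin{theorem}[Decoding with Gibbs Error]\label{thm:gibbs}
For every linear system, there is a randomized decoder $\hat X^n(Y^n)\in C$, which does not depend on $\phi$, such that
\begin{equation*}
\P\big(\hat X^n=x+c\,\big|\,X^n=x\big)=\mu(c)\quad\text{for all }x,c\in C.
\end{equation*}
Moreover, $D\sim\mu$ and $T\sim\theta$ can be coupled so that $D_i=0$ for all $i\in T$.
\end{theorem}

We prove this in \cref{sec:proofgibbs}. For binary symmetric channels (BSCs), the decoder works as follows. It draws a codeword from $\mu$, independently of everything else. It overwrites the received bits on the support of that codeword with fair coin flips. It then outputs a codeword with probability proportional to the \emph{square root} of its likelihood given the overwritten word. The decoder is not claimed to be efficient.

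\Cref{thm:gibbs} shows that the optimal probability of error for the message is at most
\begin{equation}\label{eq:normalized}
\frac{A(C\setminus C_0)}{A(C)}.
\end{equation}
The classical union bound is the numerator alone. The denominator is often exponentially large in $n$, and it cancels the contribution of error patterns that do not affect the message. For example, let $\G=\F_2$ and $z_i=z\in(0,1)$, and let the codeword consist of $m$ blocks of length $\ell$, each with parity $U$. If $\ell z>1$, the union bound grows exponentially in $m$, even when restricted to words of minimal support. In contrast,
\begin{equation*}
\frac{A(C_1)}{A(C_0)}=\bigg(\frac{(1+z)^\ell-(1-z)^\ell}{(1+z)^\ell+(1-z)^\ell}\bigg)^{m},
\end{equation*}
so \eqref{eq:normalized} vanishes as $m\to\infty$ for every $\ell$.

\subsection{Reverse SDPI for Linear Systems}

The next theorem states that the cutoff rate of the noisy system is at least the maximal leakage \cite{Issa2020} of the corresponding erasure system.

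\begin{theorem}[Reverse SDPI]\label{thm:reverse}
For every linear system and all $u,u'\in\U$,
\begin{equation}\label{eq:pairwise}
Z\big(P_{Y^n|U=u},P_{Y^n|U=u'}\big)\le\frac{A(C_{u'-u})}{A(C_0)}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:main}
e^{R_0(P_{Y^n|U})}\ge|\U|\frac{A(C_0)}{A(C)}\ge\E_{T\sim\theta}\big[\taumax(P_{X_T|U})\big].
\end{equation}
\end{theorem}

The proof appears in \cref{sec:proofreverse}. The cutoff rate is a lower bound on mutual information, and maximal leakage is an upper bound on it. Consequently, \eqref{eq:main} reverses several erasure comparisons at once.

\begin{corollary}[Two-Sided Erasure Bounds]\label{cor:sandwich}
Every linear system satisfies the following bounds.
\begin{enumerate}
\item \emph{(Max-Doeblin Coefficient)}
\begin{align*}
\taumax(P_{Y^n|U})&\ge\E_{T\sim\theta}\big[\taumax(P_{X_T|U})\big],\\
\taumax(P_{Y^n|U})&\le\E_{T\sim1-\tau}\big[\taumax(P_{X_T|U})\big].
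\end{align*}
\item \emph{(Doeblin Coefficient)}
\begin{align*}
\gamma(P_{Y^n|U})&\ge\tfrac12\,\E_{T\sim\theta}\big[\gamma(P_{X_T|U})\big],\\
\gamma(P_{Y^n|U})&\le\E_{T\sim1-\tau}\big[\gamma(P_{X_T|U})\big].
\end{align*}
The factor $\frac12$ can be omitted when $|\U|$ is prime.
\item \emph{(Mutual Information)}
\begin{align*}
I(U;Y^n)&\ge\E_{T\sim\theta}\big[I(U;X_T)\big]\ge\E_{T\sim\frac{\eta}{2q}}\big[I(U;X_T)\big],\\
I(U;Y^n)&\le\E_{T\sim\eta}\big[I(U;X_T)\big].
\end{align*}
\end{enumerate}
\end{corollary}

See \cref{sec:proofsandwich} for the proof. The upper bounds are known and are included for comparison. The lower bounds hold at every block length. In particular, when $q=2$, a message that can be recovered at erasure probability $\epsilon$ can be recovered, with no larger probability of error, over all channels with $Z\le\epsilon/(2-\epsilon)$.

The lower bounds extend beyond admissible channels in two ways. First, suppose that each channel draws an independent state, reveals it, and then applies an admissible channel determined by the state. The quantities in \cref{cor:sandwich} are averages over the states, so its lower bounds hold with each $\theta(W_i)$ replaced by its average over the state. For erasure channels, the resulting lower bounds on $\taumax$ and $I$ are equalities.

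Second, any channel $W$ of rank $q$ can be degraded to a symmetric channel with positive retention coefficient, an idea that also underlies the reverse Doeblin coefficient of \cite{Hirche2024}. Indeed, choose $R$ with $WR=I$. Adding $(\1-R\1)\1^\T/q$ to $R$ preserves this identity and ensures that $R\1=\1$. For small $\delta>0$, the matrix $K=\delta R+(1-\delta)\1\1^\T/q$ is then a channel, and $WK=\delta I+(1-\delta)\1\1^\T/q$ is symmetric.

\subsection{Contraction over Linear Bayesian Networks}

A \emph{linear Bayesian network} has a source $U$ that is uniform on $\G$ and further vertices
\begin{equation*}
V_i=f_i(U,V_1,\dots,V_{i-1})+N_i,\qquad i\in[n].
\end{equation*}
Here, each $f_i:\G^{i}\to\G$ is a homomorphism that depends only on the parents of $V_i$. The noise variables $N_i$ are independent of each other and of $U$, and each $W_i:x\mapsto x+N_i$ is a symmetric channel. Circuits of XOR gates with noisy gates or noisy wires are examples, since a wire is a vertex with one parent.

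Fix a set of sinks $S\subseteq[n]$. For $T\subseteq[n]$, let $P^T_{V_S|U}$ be the channel from the source to the sinks when $N_i=0$ for $i\in T$, and the other $N_i$ are independent and uniform. This describes a network whose faults occur at known locations.

\begin{corollary}[Doeblin Coefficients in Linear Networks]\label{cor:network}
For every linear Bayesian network, all bounds in \cref{cor:sandwich} hold with $P_{V_S|U}$ in place of $P_{Y^n|U}$ and $P^T_{V_S|U}$ in place of $P_{X_T|U}$. In particular, suppose $q$ is prime, and let $\operatorname{rec}(s)$ be the probability over $T\sim s$ that the output of $P^T_{V_S|U}$ determines $U$. Then
\begin{equation*}
\operatorname{rec}(\theta)\le1-\tau(P_{V_S|U})\le\operatorname{rec}(1-\tau).
\end{equation*}
\end{corollary}

This is proved in \cref{sec:proofnetwork}. The source can be determined only if a directed path through vertices of $T$ joins it to $S$, which is the event in the percolation bound of \cite[Theorem 6]{MakurSingh2024}. Such a path is not sufficient, because signals may cancel or be masked by faults elsewhere. The function $\operatorname{rec}$ accounts for these effects, and it bounds the Doeblin coefficient from both sides.

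\subsection{Synchronization on Arbitrary Graphs}

Let $\Gamma$ be a finite connected graph, possibly with parallel edges, whose vertices carry independent uniform labels $\sigma_v\in\G$. Orient the edges arbitrarily. For each edge $e=(v,w)$, we observe $\sigma_v-\sigma_w$ through an admissible channel $W_e$, and $Y$ denotes the collection of observations. When $q=2$, this includes censored and geometric block models with independent labels. Let $\P_s$ denote bond percolation in which each edge $e$ is open with probability $s_e$.

\begin{corollary}[Converse to Information Percolation]\label{cor:sync}
For every vertex $o$ and every non-empty set of vertices $S\not\ni o$,
\begin{equation}\label{eq:sync}
\P_\theta(o\leftrightarrow S)\le\frac{I(\sigma_o;Y,\sigma_S)}{\log q}\le\P_\eta(o\leftrightarrow S).
\end{equation}
If $q=2$ and $\chi_v=(-1)^{\sigma_v}$, then for all vertices $o\neq v$,
\begin{equation}\label{eq:nishimori}
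\E\Big[\E[\chi_o\chi_v|Y]^2\Big]\ge\langle\chi_o\chi_v\rangle_\beta\ge\P_\theta(o\leftrightarrow v),
\end{equation}
where $\langle\cdot\rangle_\beta$ is expectation in the zero-field ferromagnetic Ising model on $\Gamma$ with couplings given by $e^{-2\beta_e}=Z(W_e)$.
\end{corollary}

The proof is in \cref{sec:proofsync}. The upper bound in \eqref{eq:sync} is the information-percolation bound \cite{AbbeBoix2020,PolyanskiyWu2020}. By \eqref{eq:thetaeta}, it is tight on every graph up to a factor of $2q$ in the edge parameter.

Now take an infinite, connected, locally finite graph with bond percolation threshold $p_{\mathrm c}$, and use the same channel on every edge. Apply \eqref{eq:sync} to the ball of radius $r$ around $o$, with $S$ the vertices at distance $r$. As $r\to\infty$, the information about $\sigma_o$ stays bounded away from zero if $\theta>p_{\mathrm c}$, and it vanishes if $\eta<p_{\mathrm c}$. In particular, synchronization is possible at some positive BSC noise level if and only if $p_{\mathrm c}<1$.

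For a BSC with crossover probability $p$, the posterior is the $\pm J$ Ising model on the Nishimori line \cite{Nishimori1981}, and the left side of \eqref{eq:nishimori} equals its disorder-averaged two-point function. So, despite frustration, this model is at least as strongly correlated as the ferromagnet with $e^{-2\beta}=2\sqrt{p(1-p)}$ on the same graph. For instance, Onsager's critical point $e^{-2\beta}=\sqrt2-1$ \cite{Onsager1944} gives long-range order on $\mathbb Z^2$ for $p\le0.0449$.

\subsection{Application to Stabilizer Codes}

Identify Pauli operators on $n$ qubits, up to phase, with $\G^n$ for $\G=\F_2^2$. A stabilizer code is specified by its stabilizer $\mathcal S$ and its normalizer $\mathcal N\supsetneq\mathcal S$. A decoder sees the syndrome of the error, which is its coset modulo $\mathcal N$, and succeeds if it identifies the error modulo $\mathcal S$.

Let $P_{\mathsf{dep}}(p)$ be the optimal probability of success when each qubit independently suffers each non-identity Pauli error with probability $p/3$, where $p\le3/4$. Let $P_{\mathsf{era}}(\epsilon)$ be the optimal probability of success when each qubit independently, with probability $\epsilon$, suffers a uniformly random Pauli operator at a location known to the decoder.

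\begin{corollary}[Erasure and Depolarizing Thresholds]\label{cor:quantum}
Let $z=\frac{2p}3+2\sqrt{p(1-p)/3}$. Every stabilizer code satisfies
\begin{equation*}
P_{\mathsf{era}}\Big(\frac{4z}{1+3z}\Big)\le\frac{\sum_{c\in\mathcal S}z^{|\supp(c)|}}{\sum_{c\in\mathcal N}z^{|\supp(c)|}}\le P_{\mathsf{dep}}(p)\le P_{\mathsf{era}}\Big(\frac{4p}3\Big).
\end{equation*}
For a sequence of stabilizer codes, let $\epsilon^*$ and $p^*$ be the suprema of the noise levels at which $P_{\mathsf{era}}\to1$ and $P_{\mathsf{dep}}\to1$, respectively. Then
\begin{equation*}
\tfrac3{64}(\epsilon^*)^2\le p^*\le\tfrac34\epsilon^*.
\end{equation*}
\end{corollary}

We give the proof in \cref{sec:proofquantum}. No assumption is made on the check weights, distance, rate, or degeneracy of the codes. The two sums are the quantum weight enumerators of Shor and Laflamme \cite{ShorLaflamme1997}. The erasure threshold is a statement about ranks of random submatrices, so the corollary reduces the existence of a depolarizing threshold to linear algebra.

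\subsection{Optimality}

The last result describes how much room there is for improvement.

\begin{proposition}[Limits on Improvement]\label{prop:optimal}
\ \par
\begin{enumerate}
\item If $n=1$, $C=\U=\G$, and $\phi$ is the identity, then \eqref{eq:pairwise} and both inequalities in \eqref{eq:main} are equalities.
\item Let $W$ be a BSC with crossover probability $p\in(0,\frac12)$, and let $0\le\epsilon<Z(W)$. There is a sequence of graphs with vertices $o,v$ on which $\P_{1-\epsilon}(o\leftrightarrow v)\to1$ and $\langle\chi_o\chi_v\rangle_\beta\to1$ for $e^{-2\beta}=\epsilon$, but $\E\big|\E[\chi_o\chi_v|Y]\big|\to0$ when all edges are observed through $W$.
\item For all $p\in(0,\frac12)$ and $\epsilon<1$, there is a sequence of non-linear binary codes whose probability of correct decoding tends to $1$ at erasure probability $\epsilon$, and to $0$ on the BSC with crossover probability $p$.
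\end{enumerate}
\end{proposition}

The proof is deferred to the appendix. Part 1 shows that $\theta$ cannot be increased in \eqref{eq:main}. Part 2 shows that the weight $Z$ in \eqref{eq:gibbs} and \eqref{eq:nishimori} cannot be decreased. It also shows that for the BSC, no retention probability above $1-Z$ can work in \cref{cor:sandwich}. Since $1-Z\le2\theta$ and $1-\theta\le2Z$ when $q=2$, both the retention probability and the erasure probability in that corollary are optimal within a factor of two. We have not closed this remaining gap.

\section{Proofs of Degradation and Reverse SDPI}\label{sec:proofs}

We first prove three lemmas, and then derive \cref{thm:gibbs,thm:reverse,cor:sandwich} from them. Throughout, let
\begin{equation*}
\psi_x(y)\triangleq\sqrt{W^n(y|x)},\qquad x\in\G^n.
\end{equation*}
Since $W^n$ is a product channel, we have
\begin{equation}\label{eq:gram}
\sum_y\psi_x(y)\psi_{x'}(y)=z^{x'-x}\quad\text{for all }x,x'\in\G^n.
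\end{equation}

\subsection{Simulating the Square-Root Tilt}

The first lemma is the only place where the form of an admissible channel is used beyond \eqref{eq:gram}.

\begin{lemma}[Geometric Means are Degraded]\label{lem:single}
Let $W$ be admissible, and let $d\in\G\setminus\{0\}$. There is a channel $K_d$ from the output alphabet of $W$ to itself such that for all $x$ and $y$,
\begin{equation}\label{eq:single}
Z(W)\,(WK_d)(y|x)=\sqrt{W(y|x)W(y|x+d)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=Z(W)$. If $Z=0$, both sides vanish for any $K_d$, so assume $Z>0$. If $q=2$, the right side of \eqref{eq:single} does not depend on $x$. We let $K_d$ ignore its input and produce $y$ with probability $\sqrt{W(y|0)W(y|1)}/Z$.

Now let $W$ be symmetric with entries $a\ge b$. Then $Z=(q-2)b+2\sqrt{ab}=1-(\sqrt a-\sqrt b)^2$. Define
\begin{equation*}
s\triangleq\frac{\sqrt b}{Z(\sqrt a+\sqrt b)}.
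\end{equation*}
Because $0\le a-b\le1$, we have
\begin{equation*}
Z(\sqrt a+\sqrt b)=\sqrt a+\sqrt b-(a-b)(\sqrt a-\sqrt b)\ge2\sqrt b,
\end{equation*}
and so $s\le\frac12$. Let $K_d$ keep its input with probability $s$, add $d$ to it with probability $s$, and produce a uniform symbol otherwise. Put $h(y)=\I_{y=x}+\I_{y=x+d}$. For fixed $x$, the left side of \eqref{eq:single} is a constant plus $Zs(a-b)h(y)$, and the right side is a constant plus $(\sqrt{ab}-b)h(y)$. The two coefficients of $h$ agree by the choice of $s$. The two constants then agree because both sides sum to $Z$ over $y$.
\end{proof}

\begin{lemma}[Square-Root Tilt]\label{lem:tilt}
For every subgroup $B$ of $\G^n$, there is a channel $K_B$ such that for all $x\in\G^n$ and all $y$,
\begin{equation}\label{eq:tilt}
(W^nK_B)(y|x)=\frac{\psi_x(y)}{A(B)}\sum_{x'\in x+B}\psi_{x'}(y).
\end{equation}
\end{lemma}

\begin{proof}
For $d\ne0$, let $K_{i,d}$ be the channel given by \cref{lem:single} for $W_i$, and let $K_{i,0}$ be the identity channel. Multiplying \eqref{eq:single} over the coordinates gives, for every $c\in\G^n$,
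\begin{equation*}
z^c\,\big(W^n(K_{1,c_1}\otimes\dots\otimes K_{n,c_n})\big)(y|x)=\psi_x(y)\psi_{x+c}(y).
\end{equation*}
Note that $A(B)\ge1$, since $0\in B$. The matrix
\begin{equation*}
K_B\triangleq\sum_{c\in B}\frac{z^c}{A(B)}\,K_{1,c_1}\otimes\dots\otimes K_{n,c_n}
\end{equation*}
is a convex combination of channels, and it satisfies \eqref{eq:tilt}.
\end{proof}

The sum in \eqref{eq:tilt} depends on $x$ only through its coset modulo $B$, and the same channel $K_B$ serves all cosets. This is the point at which linearity enters.

\subsection{Random-Cluster Coupling}

For $\omega\subseteq[n]$, define the subgroup $C(\omega)\triangleq\{c\in C:\supp(c)\subseteq\omega\}$. The next lemma is the version for group codes of the standard random-cluster coupling and comparison inequality \cite{Grimmett2006,GrimmettJanson2009}.

\begin{lemma}[Domination by Erasures]\label{lem:fk}
There is a joint distribution of a codeword $D$ and two sets $\Omega,T\subseteq[n]$ such that $D\sim\mu$, $T\sim\theta$, $\Omega\subseteq T^\cmp$ almost surely, and $D$ is uniform on $C(\Omega)$ given $\Omega$.
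\end{lemma}

\begin{proof}
Give the pair $(c,\omega)$, where $c\in C$ and $\omega\subseteq[n]$, the probability
\begin{equation*}
\frac{\I_{\supp(c)\subseteq\omega}}{A(C)}\prod_{i\in\omega}z_i\prod_{i\notin\omega}(1-z_i).
\end{equation*}
Summing over $\omega$ gives $\mu(c)$. So this defines a pair $(D,\Omega)$ with $D\sim\mu$, and $D$ is uniform on $C(\Omega)$ given $\Omega$. The law of $\Omega$ is
\begin{equation*}
\nu(\omega)=\frac{|C(\omega)|}{A(C)}\prod_{i\in\omega}z_i\prod_{i\notin\omega}(1-z_i).
\end{equation*}

Fix $\omega$ and $i\notin\omega$. The group $C(\omega)$ is the kernel of the map $c\mapsto c_i$ on $C(\omega\cup\{i\})$. Hence $|C(\omega\cup\{i\})|\le q|C(\omega)|$, which gives
\begin{equation*}
(1-z_i)\,\nu(\omega\cup\{i\})\le qz_i\,\nu(\omega).
\end{equation*}
Equivalently, with $\theta_i=\theta(W_i)$,
\begin{equation*}
\nu(\omega)\ge\theta_i\big(\nu(\omega)+\nu(\omega\cup\{i\})\big).
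\end{equation*}
Summing over the possible values of $\omega\cap\{i+1,\dots,n\}$, we obtain
\begin{equation*}
\pi_i\triangleq\P\big(i\notin\Omega\,\big|\,\Omega\cap\{1,\dots,i-1\}\big)\ge\theta_i
\end{equation*}
almost surely. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $(0,1)$. Generate $\Omega$ one coordinate at a time, leaving $i$ out of $\Omega$ if and only if $\xi_i\le\pi_i$. Put $T=\{i:\xi_i\le\theta_i\}$. Then $\Omega\sim\nu$, $T\sim\theta$, and $\Omega\subseteq T^\cmp$. Finally, draw $D$ uniformly from $C(\Omega)$.
\end{proof}

\subsection{Proof of \cref{thm:gibbs}}\label{sec:proofgibbs}

Let $F(y)\triangleq\sum_{x'\in C}\psi_{x'}(y)$. The decoder first passes $Y^n$ through the channel $K_C$ of \cref{lem:tilt}. Given $X^n=x\in C$, the result equals $y$ with probability $\psi_x(y)F(y)/A(C)$. In particular, $F(y)>0$ almost surely. The decoder then outputs $x'\in C$ with probability $\psi_{x'}(y)/F(y)$. By \eqref{eq:gram},
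\begin{align*}
\P\big(\hat X^n=x'\,\big|\,X^n=x\big)&=\sum_{y:F(y)>0}\frac{\psi_x(y)F(y)}{A(C)}\cdot\frac{\psi_{x'}(y)}{F(y)}\\
&=\frac{z^{x'-x}}{A(C)}=\mu(x'-x).
\end{align*}
The coupling is given by \cref{lem:fk}, since $\supp(D)\subseteq\Omega\subseteq T^\cmp$. \qed

\subsection{Proof of \cref{thm:reverse}}\label{sec:proofreverse}

This time we apply \cref{lem:tilt} with $B=C_0$. Let $F_u(y)\triangleq\sum_{x\in C_u}\psi_x(y)$. Averaging \eqref{eq:tilt} over $x\in C_u$ shows that the image of $P_{Y^n|U=u}$ under $K_{C_0}$ is
\begin{equation*}
Q_u(y)=\frac{F_u(y)^2}{|C_0|A(C_0)}.
\end{equation*}
By the Cauchy-Schwarz inequality, passing two distributions through the same channel cannot decrease their Bhattacharyya coefficient. Therefore,
\begin{align*}
Z\big(P_{Y^n|U=u},P_{Y^n|U=u'}\big)&\le Z(Q_u,Q_{u'})\\
&=\frac{\sum_yF_u(y)F_{u'}(y)}{|C_0|A(C_0)}\\
&=\frac{\sum_{x\in C_u}\sum_{x'\in C_{u'}}z^{x'-x}}{|C_0|A(C_0)}\\
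&=\frac{A(C_{u'-u})}{A(C_0)},
\end{align*}
where we used \eqref{eq:gram} and the identity $C_{u'}-x=C_{u'-u}$ for $x\in C_u$. This proves \eqref{eq:pairwise}.

Expanding the square in the definition of $R_0$ and applying \eqref{eq:pairwise} gives
\begin{equation*}
e^{-R_0(P_{Y^n|U})}\le\frac1{|\U|^2}\sum_{u,u'}\frac{A(C_{u'-u})}{A(C_0)}=\frac{A(C)}{|\U|A(C_0)},
\end{equation*}
which is the first inequality in \eqref{eq:main}.

For the second inequality, we evaluate the erasure system. The distribution $P_{X_T|U=u}$ is uniform on the projection of $C_u$ onto the coordinates in $T$. These projections are cosets of one subgroup. The projections of $C_u$ and $C_{u'}$ coincide if $u'-u\in\phi(C(T^\cmp))$, and they are disjoint otherwise. Thus, the number of distinct projections is
\begin{equation*}
L(T)\triangleq\frac{|\U|}{|\phi(C(T^\cmp))|},
\end{equation*}
and we have
\begin{equation}\label{eq:erasure}
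\begin{gathered}
\taumax(P_{X_T|U})=L(T),\qquad I(U;X_T)=\log L(T),\\
\gamma(P_{X_T|U})=\I_{L(T)\ge2}.
\end{gathered}
\end{equation}
In the coupling of \cref{lem:fk}, $\phi(D)$ is uniform on $\phi(C(\Omega))$ given $\Omega$, and $C(\Omega)\subseteq C(T^\cmp)$. Hence
\begin{equation*}
\frac{A(C_0)}{A(C)}=\P(\phi(D)=0)=\E\bigg[\frac1{|\phi(C(\Omega))|}\bigg]\ge\frac{\E_{T\sim\theta}[L(T)]}{|\U|}.
\end{equation*}
Together with \eqref{eq:erasure}, this completes the proof. \qed

\subsection{Proof of \cref{cor:sandwich}}\label{sec:proofsandwich}

The upper bounds in Parts 2 and 3 are \eqref{eq:known1} and \eqref{eq:known2}. The upper bound in Part 1 holds because each $W_i$ is a degraded version of the erasure channel with erasure probability $\tau(W_i)$, and degradation cannot increase $\taumax$.

For the lower bounds, write $V=P_{Y^n|U}$ and $R_0=R_0(V)$. We use the standard relations
\begin{equation}\label{eq:standard}
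\tau(V)\le e^{-R_0},\qquad R_0\le I(U;Y^n)\le\log\taumax(V).
\end{equation}
The first holds because a minimum is at most an average, and the last is \cite[Theorem 3]{MakurSingh2024}. For the remaining one, two applications of Jensen's inequality give
\begin{align*}
H(U|Y^n)&\le\sum_yP_{Y^n}(y)\log\bigg(\sum_u\sqrt{P_{U|Y^n}(u|y)}\bigg)^{2}\\
&\le\log\sum_y\bigg(\sum_u\sqrt{\frac{V(y|u)}{|\U|}}\bigg)^{2}=\log|\U|-R_0.
\end{align*}
In the rest of the proof, $T\sim\theta$. \Cref{thm:reverse} and \eqref{eq:erasure} state that $e^{R_0}\ge\E[L(T)]$.

\textbf{Part 1:} By \eqref{eq:standard}, $\taumax(V)\ge e^{R_0}\ge\E[L(T)]$.

\textbf{Part 2:} Let $\rho=\P(L(T)\ge2)=\E[\gamma(P_{X_T|U})]$. Since $L(T)$ is a positive integer, $\E[L(T)]\ge1+\rho$. So \eqref{eq:standard} gives $\tau(V)\le1/(1+\rho)$, and therefore $\gamma(V)\ge\rho/2$.

Now let $|\U|$ be prime. By \cref{thm:gibbs}, the map $y\mapsto\phi(\hat X^n(y))$ degrades $V$ to the additive noise channel $u\mapsto u+\phi(D)$. The Doeblin coefficient of this channel is $|\U|\min_w\P(\phi(D)=w)$. In the coupling of \cref{lem:fk}, the subgroup $\phi(C(\Omega))$ is either $\{0\}$ or $\U$. Hence
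\begin{equation*}
\tau(V)\le\P\big(\phi(C(\Omega))=\U\big)\le\P\big(\phi(C(T^\cmp))=\U\big)=1-\rho.
\end{equation*}

\textbf{Part 3:} By \eqref{eq:standard} and Jensen's inequality,
\begin{equation*}
I(U;Y^n)\ge\log\E[L(T)]\ge\E[\log L(T)].
\end{equation*}
The comparison with $\eta/(2q)$ follows from \eqref{eq:thetaeta}, because $L(T)$ is non-decreasing in $T$. \qed

\section{Proofs of Applications}\label{sec:applications}

Each application is proved by exhibiting the appropriate linear system.

\subsection{Proof of \cref{cor:network}}\label{sec:proofnetwork}

Define the homomorphism $t:\G\to\G^n$ by $t(u)_i=f_i(u,0,\dots,0)$. Let $M:\G^n\to\G^S$ be the homomorphism that maps the noise vector to the values of the sinks when $U=0$. Since
\begin{equation*}
V_i=f_i(0,V_1,\dots,V_{i-1})+t(U)_i+N_i,
\end{equation*}
we have $V_S=M(t(U)+N^n)$.

Let $J$ be uniform on $\ker M$ and independent of $(U,N^n)$, and put $X^n=t(U)+J$. Applying $M$ to $X^n+N^n$ gives $V_S$. Conversely, given $(U,N^n)$, the vector $X^n+N^n$ is uniform on $M^{-1}(V_S)$. So, for any distribution of $N^n$, the channels from $U$ to $V_S$ and from $U$ to $X^n+N^n$ are degraded versions of each other. They therefore have the same $\tau$, $\taumax$, and mutual information.

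For the actual noise, $X^n+N^n$ is the output of $W^n$ on input $X^n$. For the noise that defines $P^T_{V_S|U}$, it consists of $X_T$ and independent uniform symbols, so it is equivalent to $X_T$.

It remains to make $U$ a function of the codeword. Append a coordinate $X_0=U$, and observe it through the symmetric channel with $a=b=1/q$. This channel has $\theta=\eta=1-\tau=0$, so the new coordinate is never revealed. The vector $(X_0,X^n)$ is uniform on a subgroup of $\G^{n+1}$, and \cref{cor:sandwich} applies with $\phi$ the projection onto $X_0$. When $q$ is prime, \eqref{eq:erasure} shows that $\gamma(P_{X_T|U})$ is the indicator that $X_T$ determines $U$. This gives the last claim. \qed

\subsection{Proof of \cref{cor:sync}}\label{sec:proofsync}

Fix $v\in S$, and join $v$ to every other vertex of $S$ by a new edge carrying the noiseless channel, for which $\theta=\eta=1$. Let $C$ be the group of all vectors of label differences along the edges of the enlarged graph. Let $U=\sigma_o-\sigma_v$. This is a homomorphic image of the codeword because the graph is connected.

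Let $Y'$ denote all observations, including those on the new edges. The pairs $(Y,\sigma_S)$ and $(Y',\sigma_v)$ determine each other. Moreover, $\sigma_v$ is independent of $\sigma_o$, and it is independent of $(U,Y')$. Hence
\begin{equation*}
I(\sigma_o;Y,\sigma_S)=I(\sigma_o;Y'|\sigma_v)=I(U;Y').
\end{equation*}
If a set of edges $T$ connects $o$ to $v$, then $X_T$ determines $U$. Otherwise, labelings that are constant on the component of $o$ in $T$, and zero elsewhere, show that $\phi(C(T^\cmp))=\G$. Thus, $I(U;X_T)$ equals $\log q$ in the first case and $0$ in the second. Part 3 of \cref{cor:sandwich} now gives \eqref{eq:sync}.

For \eqref{eq:nishimori}, take $q=2$ and $S=\{v\}$, and abbreviate $A_u=A(C_u)$. Each codeword corresponds to exactly two labelings. So $\mu$ is the law of the set of edges with disagreeing endpoints in the Ising model with $e^{-2\beta_e}=z_e$. By \cref{lem:fk},
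\begin{equation*}
\langle\chi_o\chi_v\rangle_\beta=\frac{A_0-A_1}{A_0+A_1}=\P\big(\phi(C(\Omega))=\{0\}\big)\ge\P_\theta(o\leftrightarrow v).
\end{equation*}
In particular, $A_1\le A_0$. Let $m(Y)=\E[\chi_o\chi_v|Y]$. Bayes' rule gives
\begin{equation*}
Z(P_{Y|U=0},P_{Y|U=1})=\E\Big[\sqrt{1-m(Y)^2}\Big]\ge1-\E\big[m(Y)^2\big].
\end{equation*}
Combining this with \eqref{eq:pairwise}, we obtain
\begin{equation*}
\E\big[m(Y)^2\big]\ge1-\frac{A_1}{A_0}\ge\frac{A_0-A_1}{A_0+A_1},
\end{equation*}
as required. \qed

\subsection{Proof of \cref{cor:quantum}}\label{sec:proofquantum}

Take $C=\mathcal N$, and let $\phi$ be the quotient map onto $\U=\mathcal N/\mathcal S$. Depolarizing noise is the symmetric channel with $q=4$, $a=1-p$, and $b=p/3$. This channel has $Z=z$, $1-\theta=4z/(1+3z)$, and $\tau=4p/3$.

Let $N^n$ be the Pauli error and $Y^n=X^n+N^n$. Given $N^n$, the vector $Y^n$ is uniform on $N^n+\mathcal N$. So it carries exactly the same information about $N^n$ as the syndrome does. Given $Y^n$, guessing $X^n$ modulo $\mathcal S$ is the same as guessing $N^n$ modulo $\mathcal S$. The same argument applies to errors at known locations. Hence
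\begin{align*}
P_{\mathsf{dep}}(p)&=\taumax(P_{Y^n|U})/|\U|,\\
P_{\mathsf{era}}(\epsilon)&=\E_{T\sim1-\epsilon}\big[\taumax(P_{X_T|U})\big]/|\U|.
\end{align*}
The three inequalities of the corollary now follow, in order, from \eqref{eq:main}, \cref{thm:gibbs}, and the upper bound in Part 1 of \cref{cor:sandwich}.

The last of these inequalities gives $p^*\le\frac34\epsilon^*$. For the other direction, let $0<\epsilon<\epsilon^*$ and $p=3\epsilon^2/64$. Then
\begin{equation*}
z\le2\sqrt{\frac p3}+\frac{2p}3=\frac\epsilon4\Big(1+\frac\epsilon8\Big)\le\frac\epsilon{4-3\epsilon},
\end{equation*}
which is equivalent to $4z/(1+3z)\le\epsilon$. Since $P_{\mathsf{era}}$ is non-increasing, we get $P_{\mathsf{dep}}(p)\ge P_{\mathsf{era}}(\epsilon)\to1$. Letting $\epsilon$ increase to $\epsilon^*$ completes the proof. \qed

\section{Conclusion}\label{sec:conclusion}

Doeblin coefficients and contraction coefficients were known to bound noisy networks from above by erasure networks. We have shown that for linear systems there is also a bound from below, with a retention probability within a constant factor of the contraction coefficient. Both the decoder and the reverse SDPI come from a single observation: adding independent noise on a Gibbs-distributed codeword turns the noisy system into a ferromagnet.

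Three questions remain open. The first is whether, for $q=2$ and arbitrary messages, $\theta$ can be replaced by $1-Z$ in \cref{cor:sandwich}. By \cref{prop:optimal}, this would be best possible. The second is whether the dependence on $q$ in \eqref{eq:thetaeta} can be removed from the lower bounds for codes that are linear over $\F_q$. The third is to identify the codes for which the decoder of \cref{thm:gibbs}, or an approximation of it, runs in polynomial time.

\appendix[Proof of \cref{prop:optimal}]

\textbf{Part 1:} Here $C_u=\{u\}$, so $A(C_0)=1$ and $A(C_u)=Z$ for $u\ne0$. Thus, \eqref{eq:pairwise} is an equality. The three terms in \eqref{eq:main} are
\begin{equation*}
\frac q{1+(q-1)Z},\qquad\frac q{1+(q-1)Z},\qquad1+(q-1)\theta,
\end{equation*}
and they agree by the definition of $\theta$.

\textbf{Part 2:} Write $Z=2\sqrt{p(1-p)}$, and fix $\zeta$ with $\epsilon<\zeta<Z$. For even $\ell$, let $k=\lceil\zeta^{-\ell}\rceil$. Take a path of length $k$ from $o$ to $v$, and replace each of its edges by a bundle of $\ell$ parallel edges. As $\ell\to\infty$, we have $k\epsilon^\ell\to0$. Therefore,
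\begin{equation*}
\P_{1-\epsilon}(o\leftrightarrow v)=(1-\epsilon^\ell)^k\to1,
\end{equation*}
and for $e^{-2\beta}=\epsilon$,
\begin{equation*}
\langle\chi_o\chi_v\rangle_\beta=\bigg(\frac{1-\epsilon^\ell}{1+\epsilon^\ell}\bigg)^{k}\to1.
\end{equation*}
The label differences across the bundles are independent given $Y$. So $\E[\chi_o\chi_v|Y]$ is a product of $k$ independent factors in $[-1,1]$. A factor vanishes when exactly half of the observations in its bundle are flipped, and this has probability
\begin{equation*}
\binom\ell{\ell/2}\big(p(1-p)\big)^{\ell/2}\ge\frac{Z^\ell}{\ell+1}.
\end{equation*}
Since $kZ^\ell/(\ell+1)\to\infty$, we conclude that
\begin{equation*}
\E\big|\E[\chi_o\chi_v|Y]\big|\le\Big(1-\frac{Z^\ell}{\ell+1}\Big)^{k}\to0.
\end{equation*}

\textbf{Part 3:} Let $r=(1-p)/p$ and $k=\lceil\ell r^\ell\rceil$. Divide $k\ell$ coordinates into $k$ blocks of length $\ell$, and take the indicator vectors of the blocks as codewords. Under erasures, the codeword is determined unless its entire block is erased. So the probability of correct decoding is at least $1-\epsilon^\ell$, which tends to $1$ as $\ell\to\infty$. On the BSC, every codeword $x$ satisfies $W^{k\ell}(y|x)\le r^\ell\,W^{k\ell}(y|0)$ for all $y$. The max-Doeblin coefficient of the coded channel is therefore at most $r^\ell$, and the probability of correct decoding is at most $r^\ell/k\le1/\ell$. \qed

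\begin{thebibliography}{99}

\bibitem{Doeblin1937}
W.~Doeblin, ``Le cas discontinu des probabilit\'es en cha\^{\i}ne,'' \emph{Publ. Fac. Sci. Univ. Masaryk}, no.~236, 1937.

\bibitem{MakurSingh2024}
A.~Makur and J.~Singh, ``Doeblin coefficients and related measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024, arXiv:2309.08475.

\bibitem{PolyanskiyWu2017}
Y.~Polyanskiy and Y.~Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017, pp.~211--249.

\bibitem{Samorodnitsky2016}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.

\bibitem{EvansSchulman1999}
W.~S. Evans and L.~J. Schulman, ``Signal propagation and noisy circuits,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~7, 1999.

\bibitem{AbbeBoix2020}
E.~Abbe and E.~Boix-Adser\`a, ``An information-percolation bound for spin synchronization on general graphs,'' \emph{Ann. Appl. Probab.}, vol.~30, no.~3, 2020.

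\bibitem{PolyanskiyWu2020}
Y.~Polyanskiy and Y.~Wu, ``Application of the information-percolation method to reconstruction problems on graphs,'' \emph{Math. Stat. Learn.}, vol.~2, no.~1, 2020.

\bibitem{OrdentlichPolyanskiy2022}
O.~Ordentlich and Y.~Polyanskiy, ``Strong data processing constant is achieved by binary inputs,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~3, 2022.

\bibitem{HSS2021}
J.~H\k{a}z{\l}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. ACM Symp. Theory Comput. (STOC)}, 2021, pp.~1479--1488.

\bibitem{Samorodnitsky2020}
A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.

\bibitem{AHO2025}
O.~Abawonse, J.~H\k{a}z{\l}a, and R.~O'Donnell, ``Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes,'' 2025, arXiv:2508.06940.

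\bibitem{KougangHazla2026}
D.~Kougang-Yombi and J.~H\k{a}z{\l}a, ``Weight distribution bounds to relate minimum distance, list decoding, and symmetric channel performance,'' 2026, arXiv:2604.02994.

\bibitem{EOS2024}
U.~Erez, O.~Ordentlich, and S.~Shamai (Shitz), ``Lower bounds on mutual information for linear codes transmitted over binary input channels, and for information combining,'' 2024, arXiv:2401.14710.

\bibitem{Arikan2009}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

\bibitem{EKPS2000}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman, ``Broadcasting on trees and the Ising model,'' \emph{Ann. Appl. Probab.}, vol.~10, no.~2, 2000.

\bibitem{AMMSS2018}
E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava, ``Group synchronization on grids,'' \emph{Math. Stat. Learn.}, vol.~1, 2018.

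\bibitem{EST2024}
P.~Easo, F.~Severo, and V.~Tassion, ``Counting minimal cutsets and $p_c<1$,'' preprint, 2024.

\bibitem{DKLP2002}
E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill, ``Topological quantum memory,'' \emph{J. Math. Phys.}, vol.~43, no.~9, 2002.

\bibitem{DKP2015}
I.~Dumer, A.~A. Kovalev, and L.~P. Pryadko, ``Thresholds for correcting errors, erasures, and faulty syndrome measurements in degenerate quantum codes,'' \emph{Phys. Rev. Lett.}, vol.~115, 050502, 2015.

\bibitem{Aitchison2026}
C.~T. Aitchison, L.~H. English, B.~B\'eri, D.~J. Williamson, and C.~K. McLauchlan, ``When the noise gets noisy: Quantum error correction with disordered noise and misinformed decoding,'' 2026, arXiv:2611.26506.

\bibitem{Gallager1965}
R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~1, 1965.

\bibitem{FK1972}
C.~M. Fortuin and P.~W. Kasteleyn, ``On the random-cluster model. I. Introduction and relation to other models,'' \emph{Physica}, vol.~57, 1972.

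\bibitem{EdwardsSokal1988}
R.~G. Edwards and A.~D. Sokal, ``Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm,'' \emph{Phys. Rev. D}, vol.~38, 1988.

\bibitem{Grimmett2006}
G.~Grimmett, \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GrimmettJanson2009}
G.~Grimmett and S.~Janson, ``Random even graphs,'' \emph{Electron. J. Combin.}, vol.~16, no.~1, 2009.

\bibitem{RegevSD2017}
O.~Regev and N.~Stephens-Davidowitz, ``An inequality for Gaussians on lattices,'' \emph{SIAM J. Discrete Math.}, vol.~31, no.~2, 2017.

\bibitem{Issa2020}
I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

\bibitem{Hirche2024}
C.~Hirche, ``Quantum Doeblin coefficients: A simple upper bound on contraction coefficients,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2024.

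\bibitem{Nishimori1981}
H.~Nishimori, ``Internal energy, specific heat and correlation function of the bond-random Ising model,'' \emph{Prog. Theor. Phys.}, vol.~66, no.~4, 1981.

\bibitem{Onsager1944}
L.~Onsager, ``Crystal statistics. I. A two-dimensional model with an order-disorder transition,'' \emph{Phys. Rev.}, vol.~65, 1944.

\bibitem{ShorLaflamme1997}
P.~Shor and R.~Laflamme, ``Quantum analog of the MacWilliams identities for classical coding theory,'' \emph{Phys. Rev. Lett.}, vol.~78, 1997.

\end{thebibliography}

\end{document}
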